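\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\title{The chromatic number of $K_{\Delta-2}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\chi(G)$ denote the chromatic number of a simple graph $G$. We prove that for $\Delta=9$ and for every $\Delta\ge 11$, if $G$ has maximum degree at most $\Delta$ and is $K_{\Delta-2}$-free, then $\chi(G)\le\Delta-1$. In these degrees, this confirms Reed's $\omega,\Delta,\chi$ conjecture for all graphs with $\chi\ge\Delta$. It improves the result in [Cranston and Rabern, {\it SIAM J.~Discrete Math.,} 29 (2015), pp.~1792--1814] in both the clique size and the range of $\Delta$. The Borodin--Kostochka Conjecture is known to reduce to the case $\Delta=9$. We do not settle that case, but we show that every counterexample contains $K_7$ and that none is vertex-transitive.
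\end{abstract}

\section{Introduction}

We write $\chi(G)$, $\Delta(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic number, maximum degree, clique number and independence number of a finite simple graph $G$. By Brooks' Theorem, a graph with maximum degree $\Delta\ge3$ needs $\Delta+1$ colors only if it contains $K_{\Delta+1}$. The next question is how large a clique is forced when $\Delta$ colors are needed. Two conjectures address it. The first is due to Borodin and Kostochka \cite{bk}, and the second to Reed \cite{reed}.

\begin{conjecture}\label{bkc}
If $\Delta(G)\ge9$ and $\omega(G)\le\Delta(G)-1$, then $\chi(G)\le\Delta(G)-1$.
\end{conjecture}

\begin{conjecture}\label{reedc}
Every graph $G$ satisfies $\chi(G)\le\lceil(\Delta(G)+1+\omega(G))/2\rceil$.
\end{conjecture}

For graphs with $\chi=\Delta$, Conjecture \ref{reedc} predicts a clique of size $\Delta-2$. The strong product $C_5\boxtimes K_3$ has $\chi=\Delta=8$ and $\omega=6$. So this prediction cannot be raised in general, and the bound $9$ in Conjecture \ref{bkc} cannot be lowered.

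Reed \cite{reed1} proved Conjecture \ref{bkc} for $\Delta\ge10^{14}$. The threshold was recently reduced to $5.3\times10^6$ by Liu, Sun, Wang and Zeng \cite{lswz}, and to $750$ by Chen \cite{chen}. The small degrees are the hardest ones. Indeed, a reduction of Kostochka and Catlin turns any counterexample into one with $\Delta=9$, see \cite{creq}.

For small degrees, the known results give smaller cliques in a graph with $\chi=\Delta$. Borodin and Kostochka \cite{bk} found a clique of size $\lfloor(\Delta+1)/2\rfloor$ when $\Delta\ge7$. Kostochka \cite{kos} found one of size $\Delta-28$, and Cranston and Rabern \cite{crbig} found one of size $\Delta-3$ when $\Delta\ge13$. For $\Delta=9$, the largest guaranteed clique that we know of in the literature is $K_5$; see \cite{gm} for recent work on this case.

The fractional chromatic number $\chi_f$ is better understood. King, Lu and Peng \cite{klp}, Edwards and King \cite{ek}, and Hu and Peng \cite{hp} bounded $\chi_f$ away from $\Delta$ for $K_\Delta$-free graphs, with two exceptions. Also, the fractional relaxation of Conjecture \ref{reedc} is a theorem of Reed \cite{mr}. It gives $\chi_f(G)\le\Delta-1$ whenever $G$ is $K_{\Delta-2}$-free. We prove the same bound for the chromatic number.

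\begin{theorem}\label{main}
Let $\Delta=9$ or $\Delta\ge11$. If $G$ has maximum degree at most $\Delta$ and is $K_{\Delta-2}$-free, then $\chi(G)\le\Delta-1$. For $\Delta=10$, the same conclusion holds if $G$ is $K_7$-free.
\end{theorem}

In particular, every graph with $\chi=\Delta=9$ contains $K_7$. Theorem \ref{main} falls short of Conjecture \ref{bkc}, since it says nothing about graphs with $\omega\in\{\Delta-2,\Delta-1\}$. However, for $\Delta\neq10$ the remaining graphs satisfy $\omega>\frac23(\Delta+1)$, which is the range where independent transversals can be used. As an example, we extend to smaller degrees a theorem that Cranston and Rabern \cite{crvt} proved for $\Delta\ge13$.

\begin{corollary}\label{vt}
Conjecture \ref{bkc} holds for vertex-transitive graphs with $\Delta=9$ or $\Delta\ge11$.
\end{corollary}

Our proof builds on two older ideas.
\begin{itemize}
\item The first is to divide the vertices into classes that span few edges, and to pass a troublesome vertex from one class to another. It goes back to Lov\'asz \cite{lov}, Catlin \cite{cat}, Kostochka \cite{kos82} and Mozhan \cite{moz}, and it was developed in \cite{crbig,rab13}.
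\item The second is that the private neighbors of a vertex in a maximum independent set form a clique. This underlies Fajtlowicz's bound \cite{faj} and Reed's fractional theorem.
\end{itemize}
We combine them by optimizing the independence numbers of the classes first and their edges second. Instead of following one sequence of moves, we then count over a whole tree of moves.

The paper is arranged as follows. In Section 2 we state a more general theorem, derive Theorem \ref{main} and Corollary \ref{vt} from it, and prove it assuming one technical lemma. Section 3 contains the proof of that lemma.

\section{Proof of Theorem \ref{main}}

We will prove the following more general result.

\begin{theorem}\label{stronger}
Let $m$ and $t$ be positive integers such that $4m\ge13t+5$ or $(m,t)=(4,1)$. If $\Delta(G)\le2m+t$ and $\omega(G)\le2(m-t)$, then $\chi(G)\le2m$.
\end{theorem}

For $t=1$, every $m\ge4$ is allowed. The two deductions below use three published results.

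\begin{description}
\item (K) King \cite{king}: if $\omega(G)>\frac23(\Delta(G)+1)$, then some independent set meets every maximum clique of $G$.
\item (Ko) Kostochka \cite{kos}, see also \cite{rab11}: if $\omega(G)>\frac23(\Delta(G)+1)$, then any family of maximum cliques with connected intersection graph has a common vertex.
\item (H) Haxell \cite{hax}: let $F$ be a graph with maximum degree at most $D$, and let $k\ge3D-1$. For every partition of $V(F)$ into blocks of size at most $k$, there is a proper $k$-coloring of $F$ in which no block contains two vertices of the same color.
\end{description}

\noindent{\bf Proof of Theorem \ref{main}:} For odd $\Delta\ge9$, apply Theorem \ref{stronger} with $t=1$ and $m=(\Delta-1)/2$.

Let $\Delta\ge10$ be even. We first find a maximal independent set $I$ with $\omega(G-I)\le\Delta-4$. If $\omega(G)\le\Delta-4$, then any maximal independent set will do. Otherwise $\Delta\ge12$ and $\omega(G)=\Delta-3>\frac23(\Delta+1)$, and we extend the set given by (K) to a maximal one. As $I$ is maximal, we have $\Delta(G-I)\le\Delta-1$. The odd case gives $\chi(G-I)\le\Delta-2$, so $\chi(G)\le\Delta-1$. \hfill$\square$

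\medskip
\noindent{\bf Proof of Corollary \ref{vt}:} By Theorem \ref{main}, we may assume that $\Delta-2\le\omega(G)\le\Delta-1$. Then $\omega(G)>\frac23(\Delta+1)$. By (Ko), each component of the intersection graph of the maximum cliques has a vertex that lies in all of its cliques. By transitivity, every vertex plays this role for some component. Hence the maximum cliques partition $V(G)$. Each vertex has at most three neighbors outside its clique. Apply (H) to the edges between the cliques, with $D=3$ and $k=\Delta-1\ge8$. \hfill$\square$

\medskip
From now on, $G$ satisfies the hypotheses of Theorem \ref{stronger}, and we suppose that $\chi(G)>2m$.

A {\it configuration} is a sequence $P=(V_1,\ldots,V_m)$ of pairwise disjoint subsets of $V(G)$, called {\it classes}. A vertex that lies in no class is {\it uncovered}. By a {\it component} of $P$ we mean a component of some $G[V_i]$. Let $e(V_i)$ be the number of edges of $G[V_i]$, and put
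\[
a(P)=\sum_{i=1}^m\alpha(G[V_i]),\qquad b(P)=\sum_{i=1}^m\bigl(2|V_i|-e(V_i)\bigr).
\]
We call $P$ {\it optimal} if $a(P)$ is maximum and, subject to this, $b(P)$ is maximum. We will use the following observations.

\begin{description}
\item (i) If $P$ is optimal, then any $m$ pairwise disjoint independent sets have at most $a(P)$ vertices in total.
\item (ii) Adding an uncovered vertex to a class in which it has $d$ neighbors changes $b$ by $2-d$ and does not decrease $a$. Deleting a vertex from a class in which it has $d$ neighbors changes $b$ by $d-2$.
\item (iii) A path on $2s$ vertices has independence number $s$, also after any one vertex is deleted. A cycle on $2s+1$ vertices has independence number $s$, also after any one or two vertices are deleted.
\end{description}

\begin{lemma}\label{cycles}
If $P$ is optimal, then every odd cycle of $G[V_i]$ is a component of $G[V_i]$.
\end{lemma}

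\noindent{\bf Proof:} Let $H=G[V_i]$. If some maximum independent set of $H$ avoids a vertex $w$, then $d_H(w)\le2$. Otherwise, deleting $w$ would preserve $a$ and increase $b$.

Let $w_1w_2\cdots w_n$ be an odd cycle of $H$, with indices modulo $n$. Call an edge of this cycle {\it missed} if some maximum independent set of $H$ avoids both of its ends. Some edge is missed, because $n$ is odd.

Suppose that a maximum independent set $I$ avoids $w_j$ and $w_{j+1}$. The only neighbors of $w_{j+1}$ in $H$ are $w_j$ and $w_{j+2}$. So $w_{j+2}\in I$, and hence $w_{j+3}\notin I$. Now $I-w_{j+2}+w_{j+1}$ is a maximum independent set that avoids $w_{j+2}$ and $w_{j+3}$. As $n$ is odd, repeating this step shows that every edge of the cycle is missed. Thus every $w_j$ has degree two in $H$. \hfill$\square$

\medskip
Take an optimal configuration and delete one vertex from each of its odd cycles. By Lemma \ref{cycles}, (ii) and (iii), the result is optimal, and all its classes induce bipartite graphs. Among the optimal configurations with bipartite classes, call those with the fewest uncovered vertices {\it good}. Since $\chi(G)>2m$, every good configuration has an uncovered vertex.

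For an uncovered vertex $v$, a class is {\it open} if it contains exactly two neighbors of $v$, and {\it heavy} if it contains at least three.

\begin{lemma}\label{move}
Let $P$ be good and let $v$ be uncovered.
\begin{description}
\item (a) Every class is open or heavy for $v$. At most $t$ classes are heavy, and together they contain at most $3t$ neighbors of $v$.
\item (b) If $V_i$ is open for $v$, then the component of $G[V_i+v]$ containing $v$ is an odd cycle $C$. Adding $v$ to $V_i$ gives an optimal configuration. Deleting any one vertex of $C$ from it gives a good configuration.
\end{description}
\end{lemma}

\noindent{\bf Proof:} By (ii) and optimality, $v$ has at least two neighbors in every class. Part (a) now follows from $d_G(v)\le2m+t$.

If $V_i$ is open, then adding $v$ to it gives an optimal configuration with fewer uncovered vertices than $P$. Hence $G[V_i+v]$ contains an odd cycle $C$. Every such cycle contains $v$, and $C$ is a component by Lemma \ref{cycles}. Deleting a vertex of $C$ preserves $a$ and $b$, makes the class bipartite, and restores the number of uncovered vertices. \hfill$\square$

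\medskip
Fix a good configuration $P=(V_1,\ldots,V_m)$ and an uncovered vertex $r$. We now explore the moves allowed by Lemma \ref{move}(b) in breadth-first order. Certain components of $P$ will be declared {\it pieces}, and the vertex $r$ and the vertices of the pieces will be called {\it reached}. Each reached vertex $x$ receives a {\it level} and a good configuration $P_x$ in which $x$ is uncovered.

The vertex $r$ has level $0$, and $P_r=P$. Suppose that the vertices of level $\ell$ have been defined. Consider each component $K$ of $P$, say in class $i$, that is not yet a piece and has the following property:
\begin{quote}
for some vertex $x$ of level $\ell$, the component $K$ is also a component of class $i$ of $P_x$, this class is open for $x$, and the two neighbors of $x$ in it lie in $K$.
\end{quote}
Declare $K$ a piece of level $\ell+1$. Choose one such $x$, call it the {\it entrant} of $K$, and denote it by $\varepsilon(K)$. By Lemma \ref{move}(b), $K$ is a path with an even number of vertices, and $C(K)=G[K+\varepsilon(K)]$ is an odd cycle. Each $y\in K$ receives level $\ell+1$. Its configuration $P_y$ is obtained from $P_{\varepsilon(K)}$ by adding $\varepsilon(K)$ to class $i$ and deleting $y$. We stop when no new piece appears.

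Following the entrants backwards, each reached vertex $x$ has a unique {\it trail}
\[
r=x_0,\ K_1,\ x_1,\ K_2,\ \ldots,\ K_\ell,\ x_\ell=x,
\]
where $x_{s-1}=\varepsilon(K_s)$ and $x_s\in K_s$. Each step changes one component only. By induction on $\ell$, we get the following description of $P_x$.
\begin{description}
\item ($*$) The components of $P_x$ are those of $P$, except that each $K_s$ is replaced, in the same class, by the path $C(K_s)-x_s$.
\end{description}

Next we define arcs from reached vertices to pieces. Let $x$ be reached. Let class $i$ be open for $x$ in $P_x$, where $x\notin V_i$. Then $x$ is adjacent to both ends of a path that is a component of class $i$ of $P_x$. By ($*$), there are two possibilities for this path.
\begin{itemize}
\item It is a component $K$ of $P$ that is not on the trail of $x$. By construction, $K$ is then a piece whose level is at most one more than that of $x$. We put $u=\varepsilon(K)$.
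\item It is $C(K_s)-x_s$ for some $s$. We put $K=K_s$ and $u=x_s$.
\end{itemize}
In both cases the path is $C(K)-u$. We draw an {\it arc} from $x$ to $K$ and call $u$ its {\it position}. A vertex sends at most one arc to each piece, and every piece receives an arc from its entrant.

\begin{lemma}\label{key}
Every piece $K$ receives at most $(m-t-1)|K|$ arcs.
\end{lemma}

We prove Lemma \ref{key} in Section 3, and first complete the main argument.

\medskip
\noindent{\bf Proof of Theorem \ref{stronger}:} By Lemma \ref{move}(a), at least $m-t$ classes are open for $x$ in $P_x$. So $r$ sends at least $m-t$ arcs, and each vertex of a piece sends at least $m-t-1$ arcs. The total number of arcs is therefore at least
\[
m-t+(m-t-1)\sum_K|K|,
\]
where the sum is over all pieces. Since $m>t$, this contradicts Lemma \ref{key}. \hfill$\square$

\section{Proof of Lemma \ref{key}}

Fix a piece $K\subseteq V_i$. Let $C=C(K)$ and $n=|C|=|K|+1$. Orient $C$, and write $u^-$ and $u^+$ for the predecessor and successor of $u\in C$.

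For $u\in C$, let $T(u)$ be the set of vertices other than $\varepsilon(K)$ that send an arc to $K$ with position $u$. These sets are pairwise disjoint and disjoint from $C$. Put $\tau=\sum_{u\in C}|T(u)|$. The piece $K$ receives exactly $1+\tau$ arcs, so we have to show that
\begin{equation}\label{goal}
1+\tau\le(m-t-1)(n-1).
\end{equation}

Let $T[u]=T(u)\cup\{u\}$. Every $x\in T[u]$ has the following property.
\begin{description}
\item ($**$) The path $C-u$ is a component of class $i$ of $P_x$, and $u^-$ and $u^+$ are the only neighbors of $x$ in that class. If $u\ne\varepsilon(K)$, then the trail of $x$ contains $K$, followed by $u$. If $u=\varepsilon(K)$, then $K$ is not on the trail of $x$.
\end{description}

\begin{claim}\label{clique}
For every $u\in C$, the set $T[u]\cup T[u^+]$ is a clique.
\end{claim}

\noindent{\bf Proof:} It suffices to consider distinct vertices $x\in T[u]$ and $y\in T[u']$, where $u'\in\{u,u^+\}$. Suppose that $x$ and $y$ are not adjacent. We will construct $m$ disjoint independent sets with $a(P)+1$ vertices in total, contrary to (i).

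Let $R$ be the set of vertices listed in the trails of $x$ and $y$. A piece determines the part of a trail that precedes it. So the pieces common to the two trails form an initial segment of each. It follows that every component of $P$ contains at most one vertex of $R$, except that the last common piece may contain two. If this happens and the last common piece is not $K$, we call it $M^*$. By ($**$), we have $K\cap R\subseteq\{u,u'\}$.

For each component $M$ of $P$ we choose a set $J(M)$ as follows.
\begin{itemize}
\item The set $J(K)$ consists of $x$, $y$, and a maximum independent set of $C-\{u^-,u,u^+,(u^+)^+\}$. Its size is $2+(n-3)/2=\alpha(K)+1$.
\item If $M^*$ exists, then $J(M^*)$ is a maximum independent set of $C(M^*)-(M^*\cap R)$. By (iii), its size is $\alpha(M^*)$.
\item For every other $M$, the set $J(M)$ is a maximum independent set of $M-R$. If $M$ meets $R$, then $M$ is a piece and contains exactly one vertex of $R$. So $|J(M)|=\alpha(M)$ by (iii).
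\end{itemize}
Let $J_j$ be the union of the sets $J(M)$ over the components $M$ of class $j$ of $P$.

Each $J(M)$ consists of vertices of $M-R$ and possibly some {\it special} vertices. The special vertices are $x$ and $y$, the vertex $\varepsilon(K)$ if it belongs to $J(K)$, and the vertex $\varepsilon(M^*)$ if it belongs to $J(M^*)$.

We check that the special vertices are distinct members of $R$. If $\varepsilon(K)$ is special, then $\varepsilon(K)\notin\{u,u'\}$. So it differs from $x$ and $y$, and by ($**$) the piece $K$ is on the trail of $x$. Both trails pass through $M^*$, so $\varepsilon(M^*)$ lies in $R$ and differs from $x$ and $y$. Finally, distinct pieces on the trail of $x$ have distinct entrants. Consequently the sets $J(M)$ are pairwise disjoint, and $\sum_j|J_j|=a(P)+1$.

It remains to show that each $J_j$ is independent. Each $J(M)$ is independent; for $M=K$ this follows from ($**$). Non-special vertices from different components of the same class are not adjacent.

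Let $z\in J(M)$ be special, where $M\subseteq V_j$. All neighbors of $z$ in class $j$ of $P_z$ lie on $C(M)$. That class contains $V_j\setminus R$, because every vertex listed in the trail of $z$ belongs to $R$. Hence $z$ is not adjacent to any non-special vertex of $J_j\setminus J(M)$.

The only remaining possibility is that $M^*\subseteq V_i$ and that $\varepsilon(M^*)$ is adjacent to a special vertex of $J(K)$. By ($*$), the vertex $\varepsilon(M^*)$ lies in class $i$ of both $P_x$ and $P_y$, in a component disjoint from $C$. By ($**$), it is adjacent to neither $x$ nor $y$. If $\varepsilon(K)$ is special, then it lies in the component $C-u$ of class $i$ of $P_x$. So it is not adjacent to $\varepsilon(M^*)$ either. \hfill\rule{1ex}{1ex}

\medskip
Suppose that $n=3$. By Claim \ref{clique}, the union of the three sets $T[u]$ is a clique. So $3+\tau\le2(m-t)$, which is (\ref{goal}).

We assume from now on that $n\ge5$. Let $Q$ be the optimal configuration obtained from $P_{\varepsilon(K)}$ by adding $\varepsilon(K)$ to class $i$. The cycle $C$ is a component of $Q$, and the classes of $Q$ other than class $i$ are bipartite. For every $u\in C$, deleting $u$ from $Q$ gives $P_u$. We may therefore speak of the classes of $Q$ that are open or heavy for $u$.

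Every reached vertex is covered in $Q$. A vertex of $T(u)$ is adjacent to $u^-$, $u$ and $u^+$ and does not belong to $C$. So it lies in a class of $Q$ other than class $i$.

\begin{claim}\label{oneheavy}
Let $x\in T(u)$ lie in class $j$ of $Q$. Then class $j$ is heavy for at least one of $u^-$ and $u^+$.
\end{claim}

\noindent{\bf Proof:} Suppose that class $j$ is open for both. Let $M$ be the component of $Q$ containing $x$. By Lemma \ref{move}(b), $M$ is a path with an even number of vertices, and its two ends are the only neighbors of $u^-$ and of $u^+$ in class $j$. As $n\ge5$, the vertices $u^-$ and $u^+$ are not adjacent.

Move $u^-$ and $u^+$ from class $i$ to class $j$, and delete the two ends of $M$. The independence number of class $j$ increases by one. By (iii), that of class $i$ does not change. This contradicts the optimality of $Q$. \hfill\rule{1ex}{1ex}

\begin{claim}\label{twoheavy}
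Let $x\in T(u)$ lie in class $j$ of $Q$, where $u\ne\varepsilon(K)$. Then class $j$ is heavy for both $u^-$ and $u^+$.
\end{claim}

\noindent{\bf Proof:} Suppose that class $j$ is open for some $v\in\{u^-,u^+\}$. Let $M$ be the piece containing $x$, and let $\ell$ be the level of $K$. By ($**$), the piece $M$ comes after $K$ on the trail of $x$. So its level exceeds $\ell$, and by ($*$) it is a component of class $j$ in both $Q$ and $P_v$.

Since $v$ is adjacent to $x$, Lemma \ref{move}(b) shows that $M+v$ induces an odd cycle, and that $v$ has no other neighbor in class $j$. The level of $v$ is at most $\ell$. By the breadth-first construction, the level of $M$ is therefore $\ell+1$. Thus $M$ is the piece immediately after $K$ on the trail of $x$, and $\varepsilon(M)=u$.

It follows that $P_x$ and $P_u$ have the same class $i$. By ($**$) and Claim \ref{clique}, the neighbors of $x$ in class $i$ of $Q$ are exactly $u^-$, $u$ and $u^+$.

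We now change $Q$ in two classes.
\begin{itemize}
\item In class $j$, we replace $x$ by $v$. This replaces the component $M$ by another path with the same number of vertices. So class $j$ contributes to $a$ and $b$ as before.
\item In class $i$, we delete $u^-$ and $u^+$ and add $x$. This replaces the component $C$ by two components, namely the edge $ux$ and a path on $n-3$ vertices. Their independence numbers add up to $1+(n-3)/2=\alpha(C)$. They contribute $3+(n-2)=n+1$ to $b$, whereas $C$ contributes $n$.
\end{itemize}
So $a$ is unchanged and $b$ increases, a contradiction. \hfill\rule{1ex}{1ex}

\medskip
Write $C=u_0u_1\cdots u_{n-1}$, where $u_0=\varepsilon(K)$ and the indices are modulo $n$. We list the sets $T(u)$ by going around $C$ in steps of two. Let $S_p=T(u_{2p})$ for $1\le p\le n-1$. Let $S_0$ consist of those vertices of $T(u_0)$ whose class in $Q$ is heavy for $u_1$, and let $S_n=T(u_0)\setminus S_0$. Put $s_p=|S_p|$. Since $n$ is odd, we have $\tau=s_0+s_1+\cdots+s_n$.

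Claims \ref{oneheavy} and \ref{twoheavy} give the following for $1\le p\le n$.
\begin{description}
\item ($\dagger$) Every vertex of $S_{p-1}\cup S_p$ is adjacent to $u_{2p-1}$ and lies in a class that is heavy for $u_{2p-1}$.
\end{description}
By Lemma \ref{move}(a), it follows that
\begin{equation}\label{pairs}
s_{p-1}+s_p\le3t\qquad\text{for }1\le p\le n.
\end{equation}
Grouping the $n+1$ terms into consecutive pairs, we obtain
\begin{equation}\label{total}
\tau\le\tfrac32\,t(n+1).
\end{equation}

\begin{claim}\label{large}
Inequality (\ref{goal}) holds if $4m\ge13t+5$.
\end{claim}

\noindent{\bf Proof:} We have $m-t-1\ge(9t+1)/4$. By (\ref{total}),
\[
(m-t-1)(n-1)-1-\tau\ \ge\ \frac{(9t+1)(n-1)}4-1-\frac{3t(n+1)}2\ =\ \frac{(3t+1)(n-5)}4\ \ge\ 0.
\]
\hfill\rule{1ex}{1ex}

\begin{claim}\label{nine}
Inequality (\ref{goal}) holds if $(m,t)=(4,1)$.
\end{claim}

\noindent{\bf Proof:} Here $\omega(G)\le6$, and we must show that $\tau\le2n-3$. For $n\ge9$ this follows from (\ref{total}). So let $n\in\{5,7\}$.

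Each vertex of $C$ has at most one heavy class, and it has exactly three neighbors in that class. By ($\dagger$), each $S_p$ lies in a single class, and two consecutive nonempty sets $S_{p-1}$ and $S_p$ lie in the same class. Each $S_p$ is a clique by Claim \ref{clique}, and its class is bipartite. So $s_p\le2$.

\medskip
\noindent{\bf Case 1:} All the sets $S_p$ are nonempty. Then they all lie in one class, and by ($\dagger$) this class is heavy for every vertex of $C$. Each of the $\tau$ vertices of $\bigcup_pS_p$ has three neighbors on $C$. Each vertex of $C$ has three neighbors in that class. Hence $\tau\le n\le2n-3$.

\medskip
\noindent{\bf Case 2:} We have $s_p=0$ for some $p$. The other $n$ terms form two runs, $s_0,\ldots,s_{p-1}$ and $s_{p+1},\ldots,s_n$. One run has odd length, and the other has even length and may be empty. By (\ref{pairs}) and the bound $s_q\le2$,
\[
\tau\le\tfrac32(n-1)+2.
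\]
For $n=7$ this gives $\tau\le11$, as required. For $n=5$ it gives $\tau\le8$, and it remains to exclude equality.

Suppose that $n=5$ and $\tau=8$. Then the run of odd length alternates between $2$ and $1$, beginning and ending with $2$. The run of even length splits into consecutive pairs with sum $3$. In particular, every term other than $s_p$ is positive.

Assume that one run has length at least four, and let $s_q,\ldots,s_{q+3}$ be its first four terms. They add up to $6$, so $s_q+s_{q+3}\ge3$ by (\ref{pairs}). The vertices $u_{2q}$ and $u_{2q+6}$ are consecutive on the $5$-cycle $C$. So $S_q\cup S_{q+3}$ is a clique by Claim \ref{clique}. But this clique lies in a single bipartite class, a contradiction.

Thus the two runs have lengths two and three, that is, $p\in\{2,3\}$.
\begin{itemize}
\item If $p=2$, then $s_0\ge1$ and $s_3=s_5=2$. Since $S_3=T(u_1)$, we get $|T(u_0)|+|T(u_1)|\ge5$.
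\item If $p=3$, then $s_0=s_2=2$ and $s_5\ge1$. Since $S_2=T(u_4)$, we get $|T(u_0)|+|T(u_4)|\ge5$.
\end{itemize}
In either case Claim \ref{clique} gives a clique on seven vertices, a contradiction. \hfill\rule{1ex}{1ex}

\medskip
\noindent{\bf Proof of Lemma \ref{key}:} We proved (\ref{goal}) for $n=3$ directly after Claim \ref{clique}. For $n\ge5$, it follows from Claims \ref{large} and \ref{nine}. \hfill$\square$

\begin{remark}
For $\Delta=9$, the argument does not extend to graphs that contain $K_7$. Such a clique may consist of the uncovered vertex and three pieces of size two, with each of its seven vertices having three neighbors in the fourth class. The exploration then never leaves the clique. Moving a vertex of the clique into the fourth class decreases $b$, and Lemma \ref{move} need not apply to the resulting configuration. We leave this case of Conjecture \ref{bkc} open.
\end{remark}

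\end{document}
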